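\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{n-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ls}{\lambda_\star}
\newcommand{\loc}{{\rm loc}}
\DeclareMathOperator{\defi}{def}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[Linear stability of radial symmetry]{Linear stability of radial symmetry for $p$-Laplace equations in the ball}
\author{Claude}
\date{Autonomous unpublished manuscript}
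\subjclass[2020]{Primary 35B35, 35J92; Secondary 35B06, 35B53}
\keywords{Moving planes method, quantitative estimates, quasilinear elliptic equations, continuous Steiner symmetrization}

\begin{abstract}
We show that positive solutions of the Dirichlet problem for $-\Delta_p u=\kappa(x)f(u)$ in the unit ball deviate from radial symmetry at most linearly in the distance of $\kappa$ from the radially non-increasing functions. The result holds for every $1<p<\infty$, requires no continuity of $f$, and comes with sharp almost monotonicity estimates. It replaces the logarithmic bound known for $p>2$ with the optimal one, and it determines the sharp exponent also for $p=2$.
\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Gidas, Ni \& Nirenberg~\cite{gnn}, a positive solution of $-\Delta u=f(u)$ in a ball which vanishes on the boundary is radial and decreasing. Extensions to the $p$-Laplacian are due to Damascelli \& Pacella~\cite{dp}, Damascelli \& Sciunzi~\cite{ds} and Brock~\cite{brock}. Discontinuous nonlinearities were considered, among others, by Lions~\cite{lions} and Serra~\cite{serra}. In this paper we find the optimal rate at which the symmetry can be lost when the equation is perturbed.

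\subsection{Known quantitative results}
Let $n\ge2$ and $1<p<\infty$, and let $u\in C^1(\overline{B_1})$ be a weak solution of
\begin{equation}\label{eq:P}
\begin{cases}
-\Delta_p u=\kappa f(u)&\text{in }B_1,\\
u>0&\text{in }B_1,\\
u=0&\text{on }\partial B_1.
\end{cases}
\end{equation}
We write $\partial_r$ for the radial derivative and $\nabla^T$ for the angular part of the gradient. To our knowledge, the best available estimates are the following, due to Ciraolo, Cozzi, Perugini \& Pollastro~\cite{ccpp} and to Gatti~\cite{gatti}.

\begin{theorem}[\cite{ccpp,gatti}]\label{th:old}
Let $f\ge0$ be locally Lipschitz, let $\kappa\ge0$ be bounded, and let $C_0^{-1}\le\|u\|_{L^\infty}\le C_0$. There are $C>0$ and $\alpha\in(0,1]$, depending on the data, such that the following hold for every $r\in(0,1)$.
\begin{enumerate}
\item[(i)] If $p=2$, $\kappa\in C^1(\overline{B_1})$ and $\delta\coloneqq\|\nabla^T\kappa\|_{L^\infty}+\|(\partial_r\kappa)_+\|_{L^\infty}$, then $\osc_{\partial B_r}u\le C\delta^\alpha$ and $\partial_ru<C\delta^\alpha$.
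\item[(ii)] If $p>2$, $\kappa>0$, $0<f(t)\le Ft^{p-1}$ for $t>0$, and $0<\osc\kappa<1/C$, then $\osc_{\partial B_r}u\le C\,|\log(C\osc\kappa)|^{-\alpha}$.
\end{enumerate}
\end{theorem}

Both statements are proved by a quantitative moving planes method, and the rate is dictated by chains of weak Harnack inequalities. The problem of finding the best $\alpha$ in (i) is raised in~\cite{ccpp}. Almost monotonicity for $p>2$ and the range $p<2$ are left open in~\cite{gatti}. Perturbations of the domain are studied in~\cite{rosset,ccpp,dgpv,cl}, and the fractional Laplacian in~\cite{sx}. The paper~\cite{gatti} also deals with the critical equation in $\R^n$. We do not consider that problem, for which sharp one-bubble estimates are now available~\cite{lz}.

\subsection{Main results}
For $n<q\le\infty$ we use the deficit
\[
\defi_q(\kappa)\coloneqq\inf\big\{\|\kappa-\kappa_0\|_{L^q(B_1)}\;:\;\kappa_0\text{ is radial and non-increasing in }|x|\big\}.
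\]
It is controlled by both deficits of Theorem~\ref{th:old}. Indeed, $\defi_\infty(\kappa)\le\osc\kappa$, and the choice $\kappa_0(x)=\sup_{|y|\ge|x|}\kappa(y)$ gives $\defi_\infty(\kappa)\le\pi\delta$. For $e\in\Sp$ and $\lambda\in\R$, let $x^{e,\lambda}\coloneqq x+2(\lambda-x\cdot e)e$ be the reflection of $x$ in the plane $\{x\cdot e=\lambda\}$.

\begin{theorem}\label{th:main}
Let $n\ge2$, $1<p<\infty$, $n<q\le\infty$ and $\Lambda\ge1$. Let $u$ solve~\eqref{eq:P}, where $\kappa$ and $f$ are Borel functions such that
\begin{equation}\label{eq:H}
0\le\kappa\le\Lambda,\qquad 0\le f\le\Lambda\ \text{ on }[0,\|u\|_{L^\infty}],\qquad \kappa f(u)\ge\Lambda^{-1}\ \text{ a.e.\ in }B_{1/\Lambda}.
\end{equation}
Set $\eps\coloneqq\defi_q(\kappa)$. There is a constant $C$, depending only on $n$, $p$, $q$ and $\Lambda$, such that
\begin{equation}\label{eq:planes}
u(x)<u(x^{e,\lambda})\quad\text{for all }e\in\Sp,\ \lambda>C\eps\text{ and }x\in B_1\text{ with }x\cdot e>\lambda.
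\end{equation}
Moreover,
\begin{gather}
|u(x)-u(y)|\le C\eps\quad\text{for all }x,y\in B_1\text{ with }|x|=|y|,\label{eq:osc}\\
\partial_ru\le C\eps^{\frac1{p-1}}\quad\text{and}\quad|\nabla^Tu|\le C\eps^{\min\{1,\frac1{p-1}\}}\quad\text{in }B_1\setminus\{0\},\label{eq:grad}\\
\partial_ru(x)\le-C^{-1}|x|^{\frac1{p-1}}\quad\text{for }C\eps<|x|<1.\label{eq:strict}
\end{gather}
\end{theorem}

Note that~\eqref{eq:planes} has no error term: the planes can be moved as in the unperturbed problem until they are at distance $C\eps$ from the origin. When $\eps$ is small, the lower bound in~\eqref{eq:H} follows from the hypotheses of either part of Theorem~\ref{th:old}, and this gives the next result.

\begin{corollary}\label{cor:main}
Let $u$ solve~\eqref{eq:P}, with $\kappa\ge0$ bounded, $f\ge0$ Borel and bounded on $[0,C_0]$, and $C_0^{-1}\le\|u\|_{L^\infty}\le C_0$. Assume that either
\begin{enumerate}
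\item[(a)] $1<p<\infty$ and $\inf_{[t,C_0]}f>0$ for every $t\in(0,C_0]$, or
\item[(b)] $1<p\le2$ and $f$ is Lipschitz on $[0,C_0]$.
\end{enumerate}
Then~\eqref{eq:planes}--\eqref{eq:strict} hold with $\eps=\defi_\infty(\kappa)$. The constant depends only on $n$, $p$, $C_0$, $\|\kappa\|_{L^\infty}$, $\sup_{[0,C_0]}f$ and one further quantity. In case \emph{(a)} this is $\inf_{[t_0,C_0]}f$, for some $t_0>0$ determined by the previous data. In case \emph{(b)} it is the Lipschitz constant of $f$.
\end{corollary}

Thus in Theorem~\ref{th:old}(i) one can take $\alpha=1$. In Theorem~\ref{th:old}(ii) the right-hand side can be replaced by $C\osc\kappa$, for all $p>1$, and neither the growth condition nor the Lipschitz continuity of $f$ is needed.

\begin{remark}
We show in Section~\ref{sec:sharp} that the powers of $\eps$ in~\eqref{eq:planes}--\eqref{eq:grad} are optimal and that~\eqref{eq:planes} fails for $q\le n$. We also show that the lower bound in~\eqref{eq:H} cannot be replaced by a lower bound on $\|u\|_{L^\infty}$. On the other hand, our constant is obtained by compactness and is not explicit.
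\end{remark}

\subsection{Strategy of the proof}
Let $\ls$ be the distance from the origin at which the moving planes stop, in the worst direction. Outside a ball of radius comparable to $\ls$, we take the level sets of $u$ as unknowns. Then $f$ drops out when $u$ is compared with its reflections. A barrier argument, repeated at each scale, shows that the influence of the inner ball decays at a definite polynomial rate. If $\ls$ were much larger than $\eps$, a blow-up at scale $\ls$ would give an entire solution which is not radial and whose asymmetry decays at this rate. A Liouville theorem excludes this.

Several ingredients are borrowed. The Liouville theorem rests on Brock's continuous Steiner symmetrization and his local symmetry theorem~\cite{brock}. Truncated versions of his argument appear in~\cite{brock2}, in the work of Zhang \& Zou~\cite{zz} on the stability of Serrin's problem, and in that of Yang~\cite{yang} on singular solutions of the critical equation. Property~\eqref{eq:planes} is the analogue for functions of the $\rho$-reflection property of Feldman \& Kim~\cite{fk}. The hodograph transform is classical, and so is the positivity of the linearized operator on odd functions. For moving planes with non-Lipschitz $f$, see Dolbeault \& Felmer~\cite{df}.

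\section{Technical tools}

Throughout, $p'\coloneqq p/(p-1)$ and $N\coloneqq n+p'$. Since $N>3$, we have $\frac32(N-1)>N$. We can therefore fix, in terms of $n$ and $p$,
\begin{equation}\label{eq:bg}
\beta\in(0,N-2)\quad\text{and}\quad\gamma\in(0,1/2)\quad\text{such that}\quad(1+\beta)(1+\gamma)>N.
\end{equation}

\subsection{Known estimates}\label{sub:known}
Let $v$ be a bounded weak solution of $-\Delta_pv=g$, with $g$ bounded. Then $v$ satisfies interior $C^{1,\alpha}$ estimates in terms of $\|v\|_{L^\infty}$ and $\|g\|_{L^\infty}$, for some $\alpha>0$~\cite{dib,tolk}. In a ball with zero boundary values they hold up to the boundary~\cite{lieb}. Where $|\nabla v|$ is bounded away from zero, the equation is uniformly elliptic with H\"older coefficients. There $v$ satisfies interior $W^{2,m}$ estimates for all $m<\infty$, hence $C^{1,a}$ estimates for all $a<1$~\cite[Chapter~9]{gt}. If $v\ge0$ in $B_{3r}(x_0)$, the Harnack inequality~\cite{serrin,trud} reads
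\begin{equation}\label{eq:harnack}
\sup_{B_r(x_0)}v\le C\Big(\inf_{B_r(x_0)}v+r^{p'}\|g\|_{L^\infty}^{1/(p-1)}\Big).
\end{equation}
Finally, if $v=U(|x|)$ in a ball and $g\ge0$, then $U'\le0$ and
\begin{equation}\label{eq:radial}
|\Sp|\,r^{n-1}|U'(r)|^{p-1}=\int_{B_r}g\,dx.
\end{equation}

\subsection{The critical position}
For $x\ne y$, the signed distance from the origin to the plane bisecting $x$ and $y$ is
\[
\mu(x,y)\coloneqq\frac{x+y}2\cdot\frac{y-x}{|y-x|}=\frac{|y|^2-|x|^2}{2|y-x|}.
\]
Let $u\in C^1(\overline{B_1})$ be positive in $B_1$ and zero on $\partial B_1$. With the convention $\sup\varnothing=0$, we set
\[
\omega(t)\coloneqq\sup\{\mu(x,y):x\ne y,\ u(x)=u(y)=t\},\qquad\ls=\ls(u)\coloneqq\sup_{t\ge0}\omega(t).
\]
Then $0\le\omega\le1$ and $\omega(0)=0$.

\begin{lemma}\label{lem:geo}
If $x\ne y$ and $u(y)\ge u(x)$, then $\mu(x,y)\le\omega(u(x))$. Consequently:
\begin{enumerate}
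\item[(i)] $u(y)<u(x)$ whenever $|y|>|x|+2\ls$;
\item[(ii)] $u(x)<u(x^{e,\lambda})$ whenever $x\cdot e>\lambda>\ls$;
\item[(iii)] $|x|\,|\nabla^Tu(x)|\le\ls|\nabla u(x)|$ for $x\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
On the ray from $x$ through $y$ there is a point $y'$, at or beyond $y$, with $u(y')=u(x)$. The first claim follows from $\mu(x,y)\le\mu(x,y')$. It implies (i), because $\mu(x,y)\ge(|y|-|x|)/2$ for $|y|\ge|x|$, and (ii), because $\mu(x^{e,\lambda},x)=\lambda$.

For (iii) we may assume that $|x|>\ls$ and $\nabla^Tu(x)\ne0$. By (ii), $\partial_eu(x)\le0$ if $x\cdot e>\ls$. Choosing $e=a\,x/|x|+\sqrt{1-a^2}\,\nabla^Tu/|\nabla^Tu|$ with $\ls/|x|<a<1$, we get $|\nabla^Tu|\le a|\nabla u|$. Now let $a\downarrow\ls/|x|$.
\end{proof}

\begin{lemma}\label{lem:pairs}
Let $v_k\to U(|\cdot|)$ in $C^1(\overline{B_L})$, with $U'<0$ on $(0,L]$. If $x_k\ne y_k$ are points of $\overline{B_L}$ with $v_k(x_k)=v_k(y_k)$, then $\mu(x_k,y_k)\to0$.
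\end{lemma}

\begin{proof}
We may assume that $x_k\to x$, $y_k\to y$ and $(y_k-x_k)/|y_k-x_k|\to e$. Then $|x|=|y|$, which settles the case $x\ne y$. If $x=y$, Rolle's theorem shows that the derivative of $U(|\cdot|)$ at $x$ in the direction $e$ vanishes. Hence $\lim\mu(x_k,y_k)=x\cdot e=0$.
\end{proof}

\subsection{Continuous Steiner symmetrization}
We recall some facts from~\cite{brock}, which are summarized in~\cite[Section~2]{brock2}. There is a family of maps $M\mapsto M^\tau$, $\tau\ge0$, acting on subsets of $\R$ of finite measure, up to null sets. These maps preserve measure and inclusions, and they translate an interval with midpoint $l$ to the one with midpoint $l\exp(-\tau)$. Given $e\in\Sp$, one applies them on each line parallel to $e$, with coordinate $x\cdot e$. For a function $w\ge0$, one defines $w^\tau$ by $\{w^\tau>t\}=\{w>t\}^\tau$.

Let $w\ge0$ be Lipschitz and supported in $\overline{B_L}$. Then the same is true of $w^\tau$, and $|w^\tau-w|\le L\tau\|\nabla w\|_{L^\infty}$. If $H$ is continuous and non-decreasing with $H(0)=0$, then $H(w)^\tau=H(w^\tau)$. The Hardy--Littlewood inequality gives $\int\bar\kappa w^\tau\ge\int\bar\kappa w$ for every bounded, radially non-increasing $\bar\kappa\ge0$. The P\'olya--Szeg\H{o} inequality $\int|\nabla w^\tau|^p\le\int|\nabla w|^p$ holds, so that
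\[
\mathcal D_e(w)\coloneqq\limsup_{\tau\downarrow0}\frac1{p\tau}\int_{\R^n}\big(|\nabla w|^p-|\nabla w^\tau|^p\big)\,dx\ge0.
\]

\begin{theorem}[{Brock~\cite[Theorems~6.1 and~6.2]{brock}}]\label{th:brock}
Let $w$ be as above and of class $C^1$ in $\Omega\coloneqq\{w>0\}$, and let $\mathcal D_e(w)=0$ for every $e\in\Sp$. Then $\Omega$ is the disjoint union of a set on which $\nabla w=0$ and of at most countably many annuli $\{a_i<|x-z_i|<b_i\}$, with $a_i\ge0$. In the $i$-th annulus, $w$ is a function of $|x-z_i|$ with negative derivative. In $B_{a_i}(z_i)$, $w$ is not smaller than its value on $\partial B_{a_i}(z_i)$.
\end{theorem}

The following consequence is essentially~\cite[Theorem~2(a)]{brock2}.

\begin{lemma}\label{lem:balls}
In Theorem~\ref{th:brock}, assume also that $-\Delta_pw\ge0$ in $\Omega$. Then each component of $\Omega$ is a ball, in which $w$ is radial and non-increasing with respect to the center.
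\end{lemma}

\begin{proof}
In the $i$-th annulus, the flux $r^{n-1}|w'(r)|^{p-1}$, with $r=|x-z_i|$, is positive and non-decreasing. If a point of $\partial B_{b_i}(z_i)$ were in $\Omega$, it would therefore be non-critical. It would then lie in another annulus, which would meet the $i$-th one. Hence $B_{b_i}(z_i)$ is a component of $\Omega$. It follows that each component contains exactly one annulus, and $w$ is constant in the inner ball.
\end{proof}

The next lemma allows us to handle discontinuous nonlinearities.

\begin{lemma}\label{lem:first}
Let $w\ge0$ be Lipschitz and supported in $\overline{B_L}$. Let $h$ be a bounded Borel function, and let $\bar\kappa\ge0$ be bounded and non-increasing. Let $g\in L^\infty(B_L)$ satisfy $g=\bar\kappa(|x|)h(w)$ a.e.\ on $\{\nabla w\ne0\}$. Then, as $\tau\downarrow0$,
\[
\int g\,(w^\tau-w)\,dx\ge o(\tau)\quad\text{if }h\ge0,\qquad\int g\,(w^\tau-w)\,dx=o(\tau)\quad\text{if }\bar\kappa\equiv1.
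\]
\end{lemma}

\begin{proof}
Set $d=2L\tau$. We first show that
\begin{equation}\label{eq:local}
|w^\tau(x)-w(x)|\le\max_{|l|\le d}|w(x+le)-w(x)|.
\end{equation}
Let $M\subseteq(-L,L)$ be a slice of a superlevel set of $w$, and let $y\in(-L,L)$. Subintervals of $(-L,L)$ move by at most $d/2$. So, if $M$ contains $(y-d,y+d)$, then $M^\tau$ contains a neighborhood of $y$. If $M$ does not meet $[y-d,y+d]$, then $M\subseteq I\cup J$, where $I=(-L,y-d)$ and $J=(y+d,L)$. The intervals $I^\tau$ and $J^\tau$ are disjoint and contained in $(I\cup J)^\tau$, so they fill this set by conservation of measure. Thus $M^\tau$ misses a neighborhood of $y$. These two facts give~\eqref{eq:local}.

Let $H(t)=\int_0^th$. By~\eqref{eq:local}, $w^\tau-w=o(\tau)$ a.e.\ on $\{\nabla w=0\}$. By the coarea formula, at a.e.\ point $x$ of $\{\nabla w\ne0\}$ the function $H$ is differentiable at $w(x)$, with derivative $h(w(x))$. Since $|w^\tau-w|\le C\tau$, dominated convergence yields
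\[
\int g\,(w^\tau-w)\,dx=\int\bar\kappa\,\big(H(w^\tau)-H(w)\big)\,dx+o(\tau).
\]
If $h\ge0$, the last integral is non-negative by the Hardy--Littlewood inequality. If $\bar\kappa\equiv1$, it vanishes by equimeasurability.
\end{proof}

\subsection{Level sets as unknowns}
Let $U\in C^{1,1}([r_2,r_0])$, with $r_2>0$ and $U'<0$, and set $Q\coloneqq(r_2,r_0)\times\Sp$. Let $z\in\R^n$, and let $R\in C^1(\overline Q)$ satisfy $R>0$ and $R_r>0$. Suppose that $v$ is defined by
\begin{equation}\label{eq:hod}
v(Y(r,\theta))=U(r),\qquad\text{where}\quad Y(r,\theta)\coloneqq z+R(r,\theta)\theta.
\end{equation}
We use $W\coloneqq R^n/(nr^{n-1})$ as the unknown. A change of variables gives
\[
\frac1p\int_{Y(Q)}|\nabla v|^p\,dx=\mathcal E(W)\coloneqq\frac1p\int_Q|U'|^pR^{n-1}R_r^{1-p}\Big(1+\frac{|\nabla_\theta R|^2}{R^2}\Big)^{p/2}dr\,d\theta.
\]
Apart from the Lipschitz factor $|U'|^p$, the integrand is a smooth function of $(r,W,\nabla W)$.

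\begin{lemma}\label{lem:hod}
If $-\Delta_pv=g\in L^\infty$ in $Y(Q)$, then
\begin{equation}\label{eq:EL}
\mathcal E'(W)\eta=\int_Qg(Y)\,|U'|\,r^{n-1}\eta\,dr\,d\theta\quad\text{for all }\eta\in C^1_c(Q).
\end{equation}
Moreover, with $A(r)\coloneqq|U'(r)|^pr^{n-1}$, the second variation at $W=r/n$, that is, at $R=r$, is
\begin{equation}\label{eq:B}
\mathcal B(\xi,\xi)\coloneqq\mathcal E''(r/n)[\xi,\xi]=\int_QA\Big[(p-1)\xi_r^2+\frac{|\nabla_\theta\xi|^2-(n-1)\xi^2}{r^2}\Big]dr\,d\theta.
\end{equation}
\end{lemma}

\begin{proof}
The variation $W+h\eta$ is the inner variation of $v$ along the $C^1$ vector field $X=(r/R)^{n-1}\eta\,\theta$. Since $\nabla v\ne0$, we have $v\in W^{2,2}_\loc$, so we may test the equation with $-X\cdot\nabla v$. This gives $\mathcal E'(W)\eta=-\int g\,X\cdot\nabla v\,dx$. As $\theta\cdot\nabla v=U'/R_r$ and $dx=R^{n-1}R_r\,dr\,d\theta$, we obtain~\eqref{eq:EL}.

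For $W=r/n+h\xi$ we have $R=r(1+nh\xi/r)^{1/n}$. Up to terms of order $h^3$,
\begin{align*}
(R/r)^{n-1}&=1+h(n-1)\frac\xi r-h^2\,\frac{n-1}2\,\frac{\xi^2}{r^2},\\
R_r^{1-p}&=1-h(p-1)\xi_r+h^2(p-1)\Big[\frac p2\xi_r^2+(n-1)\frac{\xi\xi_r}r-\frac{n-1}2\,\frac{\xi^2}{r^2}\Big],
\end{align*}
and the last factor in $\mathcal E$ equals $1+\frac p2h^2|\nabla_\theta\xi|^2/r^2$. In the product the terms containing $\xi\xi_r$ cancel, and~\eqref{eq:B} follows.
\end{proof}

\section{Preliminary results}\label{sec:prelim}

From now on, a constant is called \emph{universal} if it depends only on $n$, $p$, $q$ and $\Lambda$. Unless otherwise stated, $c$ and $C$ denote positive universal constants.

Let $u$ be as in Theorem~\ref{th:main}. Comparison with radial solutions gives $c\le\|u\|_{L^\infty}\le C$. Dividing $u$ by its maximum, rescaling $f$ and enlarging $\Lambda$, we may assume that $\max u=1$. We may also assume that $f=0$ outside $[0,1]$. Such solutions will be called \emph{admissible}. By truncation and Helly's theorem, the infimum defining $\eps=\defi_q(\kappa)$ is attained by some $\kappa_0$ with values in $[0,\Lambda]$.

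\subsection{A priori estimates}
For $s\in(0,1]$ we consider the rescaled function
\begin{equation}\label{eq:rescale}
v(x)=s^{-p'}\big(u(sx)-1\big),\qquad x\in\overline{B_{1/s}}.
\end{equation}
It solves $-\Delta_pv=\kappa(sx)f(1+s^{p'}v)$, and $\|(\kappa-\kappa_0)(s\,\cdot)\|_{L^q(B_{1/s})}=\eps s^{-n/q}$.

\begin{lemma}\label{lem:apriori}
\emph{(i)} Every admissible $u$ satisfies
\[
c\,(|x|-2\ls)_+^{p'}\le1-u(x)\le C(|x|+\ls)^{p'},\qquad|\nabla u(x)|\le C(|x|+\ls)^{p'-1}.
\]

\emph{(ii)} Let $u_k$ be admissible, let $\ls(u_k)\le s_k\le1$, and let $v_k$ be the corresponding functions~\eqref{eq:rescale}. If $s_k\equiv s>0$, a subsequence of $v_k$ converges in $C^{1,\alpha}(\overline{B_{1/s}})$, for some $\alpha>0$. If $s_k\to0$, a subsequence converges in $C^{1,\alpha}_\loc(\R^n)$. If moreover $\ls(u_k)/s_k\to0$, the limit is a radial function $U(|x|)$, with $U(0)=0$, $U'$ locally Lipschitz for $r>0$, and
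\begin{equation}\label{eq:U}
c\,r^{p'-1}\le-U'(r)\le Cr^{p'-1}.
\end{equation}

\emph{(iii)} Every admissible $u$ satisfies $\partial_ru(x)\le-c|x|^{p'-1}$ for $|x|>C\ls$.
\end{lemma}

\begin{proof}
(i) Let $0<\rho<|x|-2\ls$. By Lemma~\ref{lem:geo}(i), $u>u(x)$ on $\partial B_\rho$. We compare $u$ in $B_\rho$ with the radial solution having right-hand side $\Lambda^{-1}\chi_{B_{1/\Lambda}}$ and boundary value $u(x)$. This gives $1\ge u(0)\ge u(x)+c\rho^{p'}$, which is the lower bound.

By Lemma~\ref{lem:geo}(i) again, $u$ attains its maximum at some $x_0\in\overline{B_{2\ls}}$. If $r=|x|+2\ls\le1/5$, the upper bound follows from~\eqref{eq:harnack} applied to $1-u$. Otherwise it is trivial. For the gradient bound, set $s=|x|+\ls$. We apply the interior estimate to~\eqref{eq:rescale} in $B_2$ if $s\le1/4$, and the global estimate to $u$ otherwise.

(ii) By (i), $|v_k|\le C(1+|x|)^{p'}$, so compactness follows from the $C^{1,\alpha}$ estimates. The limit solves an equation $-\Delta_pv=g$ with $0\le g\le\Lambda^2$. Moreover, $g\ge1/\Lambda$ in $B_{1/(\Lambda s)}$ in the first case, and in $\R^n$ in the second. If $\ls(u_k)/s_k\to0$, then $v$ is radial by Lemma~\ref{lem:geo}(i), and $v(0)=0$ by (i). The remaining claims follow from~\eqref{eq:radial}.

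(iii) Take $c$ to be half the constant in~\eqref{eq:U}. If no $C$ works, the inequality fails for some $u_k$ at points $x_k$ with $|x_k|>k\ls(u_k)$. We may assume that $x_k$ converges. We take $s_k=|x_k|$ if $x_k\to0$, and $s_k=1$ otherwise, and we contradict~\eqref{eq:U}.
\end{proof}

\subsection{The limit problem}
Let $G$ be $B_1$ or $\R^n$. We say that $v\in C^1(G)$ solves the \emph{symmetric problem} if $-\Delta_pv=g$ in $G$, where $g\ge0$ is bounded and
\[
g=\bar\kappa(|x|)\bar f(v)\quad\text{a.e.\ on }\{\nabla v\ne0\}
\]
for some bounded non-increasing $\bar\kappa\ge0$ and some bounded Borel $\bar f\ge0$.

\begin{lemma}\label{lem:limit}
Let $v_k\to v$ in $C^1_\loc(G)$ and $-\Delta_pv_k=\kappa_kf_k(v_k)$, with $0\le\kappa_k,f_k\le\Lambda$. Suppose that $\kappa_k-\kappa_{0,k}\to0$ in $L^1_\loc(G)$ for some radially non-increasing $\kappa_{0,k}$ with values in $[0,\Lambda]$. Then $v$ solves the symmetric problem.
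\end{lemma}

\begin{proof}
Along a subsequence, $\kappa_k\to\bar\kappa(|x|)$ in $L^1_\loc$ by Helly's theorem. Also, $f_k\rightharpoonup\bar f$ and $f_k(v_k)\rightharpoonup\phi$ weakly-$*$ in $L^\infty$. Hence $-\Delta_pv=\bar\kappa\phi$. The primitives $F_k$ of $f_k$ vanishing at $0$ converge locally uniformly to a primitive $F$ of $\bar f$. Passing to the limit in $\nabla(F_k(v_k))=f_k(v_k)\nabla v_k$, we get $\bar f(v)\nabla v=\nabla(F(v))=\phi\nabla v$ a.e.
\end{proof}

\begin{proposition}\label{prop:ball}
Let $v\in C^1(\overline{B_1})$, $v\not\equiv0$, solve the symmetric problem in $B_1$ and vanish on $\partial B_1$. Then $v$ is radial and non-increasing.
\end{proposition}

\begin{proof}
By the strong maximum principle, $v>0$ in $B_1$. We extend $v$ and $\bar\kappa$ by zero. By convexity, the equation and Lemma~\ref{lem:first},
\[
\frac1p\int\big(|\nabla v^\tau|^p-|\nabla v|^p\big)\ge\int|\nabla v|^{p-2}\nabla v\cdot\nabla(v^\tau-v)=\int g\,(v^\tau-v)\ge o(\tau).
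\]
So $\mathcal D_e(v)=0$ for every $e$, and Lemma~\ref{lem:balls} applies.
\end{proof}

We now prove the Liouville theorem. This is where~\eqref{eq:bg} is used.

\begin{proposition}\label{prop:liouville}
Let $v$ solve the symmetric problem in $\R^n$, with $g>0$ a.e. Suppose that, for some $K\ge1$ and all $|x|\ge K$,
\begin{gather}
K^{-1}\le\frac{-v(x)}{|x|^{p'}}\le K,\qquad K^{-1}\le\frac{-\partial_rv(x)}{|x|^{p'-1}}\le\frac{|\nabla v(x)|}{|x|^{p'-1}}\le K,\label{eq:L1}\\
\mu(x,y)\le K|x|^{-\beta}\quad\text{whenever }v(y)>v(x).\label{eq:L2}
\end{gather}
Then $v$ is radial and $\partial_rv<0$ in $\R^n\setminus\{0\}$.
\end{proposition}

\begin{proof}
In this proof, constants may depend on $v$ but not on the large parameter $L$. Set $\delta\coloneqq L^{-1-\beta}$ and $I\coloneqq[-3L^{p'},-L^{p'}/2]$. By~\eqref{eq:L1}, the set $\{v\in I\}$ lies in an annulus $\{L/C\le|x|\le CL\}$.

We first show that $|\nabla v|$ is almost constant on the level sets in this region. By~\eqref{eq:L2}, $v(y)\le v(x)$ if $|x|\ge K$ and $|y|>|x|+2K|x|^{-\beta}$. Let $\hat v=L^{-p'}v(L\,\cdot)$. On any fixed annulus we then have $|\hat v-\hat v\circ O|\le C\delta$ for every orthogonal map $O$. By~\eqref{eq:L1} and Subsection~\ref{sub:known}, $\hat v$ is bounded there in $C^{1,a}$, with $a=\gamma/(1-\gamma)<1$. Interpolation gives $|\nabla(\hat v-\hat v\circ O)|\le C\delta^\gamma$. Moreover, since $\partial_r\hat v\le-1/C$, two points on the same level set of $\hat v$ have norms which differ by at most $C\delta$. Let $\Gamma(t)$ be the value of $|\nabla v|^p$ at the point of the ray $\{re_1:r\ge K\}$ where $v=t$. We conclude that
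\begin{equation}\label{eq:Gamma}
\big||\nabla v|^p-\Gamma(v)\big|\le C\delta^\gamma L^{p'}\quad\text{in }\{v\in I\}.
\end{equation}

Let $\chi:\R\to[0,1]$ be smooth, with $\chi(t)=0$ for $t\le-2L^{p'}$, $\chi(t)=1$ for $t\ge-L^{p'}$, and $|\chi'|\le CL^{-p'}$. Set $\zeta(t)=\int_{-\infty}^t\chi^{1/(p-1)}$ and $V=\zeta(v)$. Then $V\in C^1_c(\R^n)$ and
\[
-\Delta_pV=\chi(v)g-\chi'(v)|\nabla v|^p.
\]
Fix $e\in\Sp$ and let $w=(v+4L^{p'})_+$. Since $V$ is a non-decreasing $C^1$ function of $w$, we have $V^\tau-V=\zeta'(v)(w^\tau-w)+o(\tau)$ uniformly, as $\tau\downarrow0$ with $L$ fixed. By convexity,
\[
\frac1p\int\big(|\nabla V^\tau|^p-|\nabla V|^p\big)\ge\int\big[\chi(v)g-\chi'(v)|\nabla v|^p\big]\zeta'(v)(w^\tau-w)+o(\tau).
\]
By Lemma~\ref{lem:first}, the term containing $g$ is bounded below by $o(\tau)$, and the integral of $\chi'(v)\Gamma(v)\zeta'(v)(w^\tau-w)$ is $o(\tau)$. Thus~\eqref{eq:Gamma} gives
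\begin{equation}\label{eq:D}
\mathcal D_e(V)\le C\delta^\gamma\limsup_{\tau\downarrow0}\frac1\tau\int_E|w^\tau-w|\,dx,\qquad E\coloneqq\{-2L^{p'}\le v\le-L^{p'}\}.
\end{equation}

For small $\tau$, the layer cake formula and conservation of measure yield
\[
\int_E|w^\tau-w|\,dx\le2\int_I\big|\{v>t\}\setminus\{v>t\}^\tau\big|\,dt.
\]
Let $t\in I$, and let $J$ be a component of the slice of $\{v>t\}$ on a line parallel to $e$. We apply~\eqref{eq:L2} with $x$ at either endpoint of $J$ and $y\in J$ tending to the other one. This shows that the midpoint of $J$ has coordinate at most $C\delta L$ in absolute value. Hence $|J\setminus J^\tau|\le C\delta L\tau$, and $J^\tau$ is contained in the slice of $\{v>t\}^\tau$. The number of components is at most the number of points of the line where $v=t$. By the one-dimensional area formula,
\[
\int_E|w^\tau-w|\,dx\le C\delta L\tau\int_{\{v\in I\}}|\partial_ev|\,dx\le C\delta L^N\tau.
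\]
Together with~\eqref{eq:D} and~\eqref{eq:bg}, this gives
\[
\mathcal D_e(V)\le CL^{N-(1+\beta)(1+\gamma)}\to0\quad\text{as }L\to\infty.
\]

Now fix $t_0<v(0)$ and take $L$ so large that $-L^{p'}<t_0$. Then $V=V_0+V_1$, with $V_0=(v-t_0)_+$ and $V_1=\zeta(\min\{v,t_0\})$. The energy of $V$ is the sum of the energies of $V_0$ and $V_1$, and the same holds after symmetrization. By the P\'olya--Szeg\H{o} inequality for $V_1$, we get $\mathcal D_e(V_0)\le\mathcal D_e(V)$. Letting $L\to\infty$, we find $\mathcal D_e(V_0)=0$ for every $e$.

By Lemma~\ref{lem:balls}, the component of $\{v>t_0\}$ containing the origin is a ball in which $v$ is radial about the center $z$. By~\eqref{eq:radial}, $z$ is the only critical point in this ball, so it does not depend on $t_0$. As $t_0\to-\infty$, these balls exhaust $\R^n$. Finally, suppose that $z\ne0$. Take $x=z-\rho z/|z|$ and $y=z+(\rho-|z|)z/|z|$, with $\rho$ large. Then $v(y)>v(x)$ and $\mu(x,y)=|z|/2$, which contradicts~\eqref{eq:L2}. Hence $z=0$.
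\end{proof}

\section{Proof of Theorem~\ref{th:main}}

We shall prove that every admissible solution satisfies
\begin{equation}\label{eq:goal}
\ls\le C\eps.
\end{equation}
For $\rho\in(0,1]$, set
\[
m(\rho)\coloneqq\sup\{\omega(t):0\le t\le1-\rho^{p'}\}.
\]
Then $m$ is non-increasing, $m\le\ls$ and $m(1)=0$.

\subsection*{Step 1. Comparing three consecutive scales}
We claim that there are universal constants $C_1$ and $\vartheta_0\in(0,1)$ with the following property. For each $\vartheta\in(0,\vartheta_0]$ there are $c_2,C_2>0$, depending also on $\vartheta$, such that
\begin{equation}\label{eq:three}
m(\vartheta s)-m(s)\le C_1\vartheta^{N-2}\big(m(\vartheta^2s)-m(s)\big)+C_2\,\eps s^{1-n/q}
\end{equation}
whenever $s=\vartheta^j$ for an integer $j\ge0$ and $\ls\le c_2s$.

The constants $C_1$ and $\vartheta_0$ are chosen in~\eqref{eq:phi} below. Suppose that the claim fails for some $\vartheta$. Then there are admissible $u_k$ and scales $s_k$, with $\ls(u_k)/s_k\to0$, which violate~\eqref{eq:three} with $C_2=k$. We may assume that $s_k$ is constant or tends to $0$. Let $v_k$ be given by~\eqref{eq:rescale}. We drop the index $k$ from most symbols, and we write $\kappa$, $\kappa_0$ and $f$ also for their rescaled versions. Set
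\[
\ell\coloneqq\frac{m(s)}s,\qquad D\coloneqq\frac{m(\vartheta^2s)-m(s)}s,\qquad\delta\coloneqq\eps s^{-n/q}.
\]
By assumption, there are points $\bar x\ne\bar y$ with $v_k(\bar x)=v_k(\bar y)\le-\vartheta^{p'}$ and
\begin{equation}\label{eq:viol}
\lambda\coloneqq\mu(\bar x,\bar y)>\ell+C_1\vartheta^{N-2}D+k\delta.
\end{equation}
Since $\lambda>\ell$, their common level is larger than $-1$. The numbers $\ell$, $D$ and $\lambda$ are at most $\ls(u_k)/s_k$, so they tend to $0$. After a rotation, $\bar y-\bar x$ is a positive multiple of $e_n$.

\smallskip
\emph{The equation for the difference.}
By Lemma~\ref{lem:apriori}(ii), we may assume that $v_k\to U(|\cdot|)$. Define $r_2<r_1<r_0$ by $U(r_i)=-\vartheta^{ip'}$. By~\eqref{eq:U}, $r_i$ is comparable to $\vartheta^i$ and $A(r)$ is comparable to $r^{N-1}$, with universal constants. As $N>2$, there are universal $\vartheta_0$ and $C_1$ such that, for $\vartheta\le\vartheta_0$,
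\begin{equation}\label{eq:phi}
\varphi(r)\coloneqq\frac{\int_r^{r_0}A^{-1}}{\int_{r_2}^{r_0}A^{-1}}\le\frac{C_1}{12}\,\vartheta^{N-2}\le\frac14\quad\text{for }r\in[r_1,r_0].
\end{equation}
By Lemma~\ref{lem:geo}(i) and the implicit function theorem, for large $k$ the region $\{-1\le v_k\le-\vartheta^{2p'}\}$ is parametrized as in~\eqref{eq:hod}, with center $z=\lambda e_n$. After decreasing $\alpha$, we have $R\to r$ in $C^{1,\alpha}(\overline Q)$.

Let a tilde denote composition with the reflection $\theta\mapsto(\theta',-\theta_n)$, and set $\psi\coloneqq W-\widetilde W$. The points $Y$ and $\widetilde Y$ lie on the same level set, so $f(v_k)$ has the same value at both. Subtracting from~\eqref{eq:EL} its reflected version, we get
\begin{equation}\label{eq:psi}
\mathcal B_k(\psi,\eta)=\int_Q\big(\kappa(Y)-\kappa(\widetilde Y)\big)f(U)\,|U'|\,r^{n-1}\eta\quad\text{for all }\eta\in H^1_0(Q),
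\end{equation}
where $\mathcal B_k\coloneqq\int_0^1\mathcal E''(\widetilde W+h\psi)\,dh$. This symmetric bilinear form is invariant under the reflection, and its coefficients converge in $C^{\alpha}$ to those of the form $\mathcal B$ in~\eqref{eq:B}.

If $\xi\in H^1_0(Q)$ is odd in $\theta_n$, then $\int_{\Sp}|\nabla_\theta\xi|^2\ge(n-1)\int_{\Sp}\xi^2$ for a.e.\ $r$. Hence $\mathcal B(\xi,\xi)$ controls $\int_Q\xi_r^2$, therefore $\int_Q\xi^2$, and therefore, by~\eqref{eq:B}, the full $H^1$ norm. So, for large $k$, the forms $\mathcal B_k$ are uniformly coercive on odd functions of $H^1_0(Q)$. Equivalently, they are coercive on $H^1_0(Q^+)$, where $Q^+\coloneqq Q\cap\{\theta_n>0\}$. In particular, the weak maximum principle holds in $Q^+$.

\smallskip
\emph{Boundary values and sign of the right-hand side.}
Set $d=R-\widetilde R$ and $S=R+\widetilde R$. Then $\psi=(1+o(1))d$ uniformly, and for $\theta_n>0$
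\begin{equation}\label{eq:YY}
|Y|^2-|\widetilde Y|^2=S(d+2\lambda\theta_n),\qquad|Y-\widetilde Y|\le|d|+S\theta_n.
\end{equation}
By the definition of $m$, we have $\mu(\widetilde Y,Y)\le\bar\omega$, with $\bar\omega=\ell$ if $r=r_0$ and $\bar\omega=\ell+D$ if $r=r_2$. For these two values of $r$, \eqref{eq:YY} gives
\[
d+2(\lambda-\bar\omega)\theta_n\le\frac{2\bar\omega}S\,|d|=o(1)\,|d|.
\]
Since $\lambda>\ell$, it follows that, for large $k$ and $\theta_n>0$,
\begin{equation}\label{eq:bdry}
\psi\le-(\lambda-\ell)\theta_n\quad\text{on }\{r=r_0\},\qquad\psi\le3D\theta_n\quad\text{on }\{r=r_2\}.
\end{equation}
Also by~\eqref{eq:YY}, at the points of $Q^+$ where $\psi\ge-\frac32\lambda\theta_n$ we have $|Y|\ge|\widetilde Y|$, and so $\kappa_0(Y)\le\kappa_0(\widetilde Y)$. At these points, the factor multiplying $\eta$ in~\eqref{eq:psi} is at most
\[
H\coloneqq\Lambda\,|U'|\,r^{n-1}\big(|\kappa-\kappa_0|(Y)+|\kappa-\kappa_0|(\widetilde Y)\big).
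\]
We have $\|H\|_{L^q(Q)}\le C'\delta$. Here and in the rest of this step, $C'$ is independent of $k$.

\smallskip
\emph{The barrier.}
By coercivity, there are unique odd solutions $\Psi_1$, $\Psi_2$, $\Psi_3$ of the following Dirichlet problems for $\mathcal B_k$ in $Q$. The functions $\Psi_1$ and $\Psi_2$ have zero right-hand side. Their boundary values on $\{r=r_0\}$ and $\{r=r_2\}$ are $\theta_n$ and $0$ for $\Psi_1$, and $0$ and $\theta_n$ for $\Psi_2$. The function $\Psi_3$ has right-hand side $H\sign\theta_n$ and zero boundary values. By the maximum principle, all three are non-negative in $Q^+$.

Since $q>n$, the $C^{1,\alpha}$ estimates for equations in divergence form~\cite[Section~8.11]{gt} give $\|\Psi_3\|_{C^1}\le C'\delta$. They also show that $\Psi_1$ and $\Psi_2$ converge in $C^1(\overline Q)$ to the odd solutions of the corresponding problems for $\mathcal B$. These are $(1-\varphi)\theta_n$ and $\varphi\theta_n$, because $-\Delta_\theta\theta_n=(n-1)\theta_n$ and $(A\varphi')'=0$. All these functions vanish for $\theta_n=0$, so that, uniformly in $Q^+$,
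\begin{equation}\label{eq:Psi}
\Psi_1=(1-\varphi+o(1))\theta_n,\qquad\Psi_2=(\varphi+o(1))\theta_n,\qquad\Psi_3\le C'\delta\,\theta_n.
\end{equation}

Set $\Psi\coloneqq-(\lambda-\ell)\Psi_1+3D\Psi_2+\Psi_3$. By~\eqref{eq:bdry}, $\psi\le\Psi$ on $\partial Q^+$. By~\eqref{eq:Psi}, $\Psi\ge-\frac32\lambda\theta_n$ in $Q^+$ for large $k$. Hence the function $\eta=(\psi-\Psi)_+\chi_{Q^+}$ belongs to $H^1_0(Q^+)$, and $\psi>-\frac32\lambda\theta_n$ where $\eta>0$. It follows from~\eqref{eq:psi} that
\[
\mathcal B_k(\eta,\eta)=\mathcal B_k(\psi-\Psi,\eta)\le0.
\]
Thus $\psi\le\Psi$ in $Q^+$.

Finally, $\bar y=Y(r,\theta)$ for some $r\in[r_1,r_0)$ and some $\theta$ with $\theta_n>0$. Its mirror image in the plane $\{x_n=\lambda\}$ is $\bar x$, which lies on the same level set. So $\psi(r,\theta)=0$. Dividing the inequality $0\le\Psi(r,\theta)$ by $\theta_n$ and using~\eqref{eq:phi} and~\eqref{eq:Psi}, we obtain for large $k$
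\[
0\le-\frac{\lambda-\ell}2+\frac{C_1}2\,\vartheta^{N-2}D+C'\delta.
\]
This contradicts~\eqref{eq:viol} once $k\ge2C'$, and~\eqref{eq:three} is proved.

\subsection*{Step 2. Decay away from the center}
We claim that
\begin{equation}\label{eq:decay}
\omega(t)\le C\eps+C\ls^{1+\beta}(1-t)^{-\beta/p'}\quad\text{for all }t\in[0,1).
\end{equation}
We may assume that $\ls>0$. Since $\beta<N-2$, we can fix a universal $\vartheta\le\vartheta_0$ with $C_1\vartheta^{N-2}\le\vartheta^\beta/2$. Set $d_j\coloneqq m(\vartheta^{j+1})-m(\vartheta^j)\in[0,\ls]$, and let $J$ be the least integer $j\ge0$ with $\ls>c_2\vartheta^j$. By~\eqref{eq:three},
\[
d_j\le\vartheta^\beta d_{j+1}+2C_2\,\eps\,\vartheta^{j(1-n/q)}\quad\text{for }0\le j<J.
\]
Iterating up to $J$, we get
\[
d_j\le\vartheta^{\beta(J-j)}\ls+C\eps\,\vartheta^{j(1-n/q)}\le C\ls^{1+\beta}\vartheta^{-\beta j}+C\eps\,\vartheta^{j(1-n/q)}.
\]
For $j\ge J$ this bound holds trivially. Summing over $j$ and recalling that $m(1)=0$ and $q>n$, we find $m(\rho)\le C\ls^{1+\beta}\rho^{-\beta}+C\eps$ for all $\rho\in(0,1]$. This gives~\eqref{eq:decay}.

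\subsection*{Step 3. Blow-up at the critical scale}
Suppose that~\eqref{eq:goal} fails. Then there are admissible $u_k$, with deficits $\eps_k$, such that $\lambda_k\coloneqq\ls(u_k)>k\eps_k$. In particular, $\eps_k\to0$.

Up to a subsequence, $u_k$ converges in $C^1(\overline{B_1})$. By Lemma~\ref{lem:limit} and Proposition~\ref{prop:ball}, the limit is radial. Its radial derivative is negative on $(0,1]$ by~\eqref{eq:H} and~\eqref{eq:radial}. Lemma~\ref{lem:pairs} then shows that $\lambda_k\to0$.

Let $v_k$ be given by~\eqref{eq:rescale} with $s_k=\lambda_k$. By Lemma~\ref{lem:apriori}(ii), we may assume that $v_k\to v$ in $C^1_\loc(\R^n)$. Since $\eps_k\lambda_k^{-n/q}\le\eps_k/\lambda_k\to0$, Lemma~\ref{lem:limit} shows that $v$ solves the symmetric problem. Moreover, $g\ge1/\Lambda$, and~\eqref{eq:L1} holds by parts (i) and (iii) of Lemma~\ref{lem:apriori}. By~\eqref{eq:decay} and Lemma~\ref{lem:geo},
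\begin{equation}\label{eq:decayk}
\mu(x,y)\le\frac Ck+C\,|v_k(x)|^{-\beta/p'}\quad\text{whenever }x\ne y\text{ and }v_k(y)\ge v_k(x).
\end{equation}
Letting $k\to\infty$, we obtain~\eqref{eq:L2}. By Proposition~\ref{prop:liouville}, $v$ is radial and $\partial_rv<0$ away from the origin.

On the other hand, by the definition of $\lambda_k$ there are points $x_k\ne y_k$ with $v_k(x_k)=v_k(y_k)$ and $\mu(x_k,y_k)\ge1/2$. By~\eqref{eq:decayk}, the levels $v_k(x_k)$ are bounded. By Lemma~\ref{lem:apriori}(i), so are $x_k$ and $y_k$. This contradicts Lemma~\ref{lem:pairs}, and~\eqref{eq:goal} is proved.

\subsection*{Step 4. Almost symmetry and monotonicity}
Estimates~\eqref{eq:planes} and~\eqref{eq:strict} follow from~\eqref{eq:goal}, Lemma~\ref{lem:geo}(ii) and Lemma~\ref{lem:apriori}(iii).

Let $|x|=|y|$. If $|x|>2\ls$, Lemma~\ref{lem:geo}(i) and continuity give
\[
u(y)\le u\Big(x-2\ls\frac x{|x|}\Big)\le u(x)+2\ls\|\nabla u\|_{L^\infty}.
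\]
Otherwise $|x-y|\le4\ls$. In both cases~\eqref{eq:osc} follows.

For $|x|\le C\ls$, Lemma~\ref{lem:apriori}(i) gives $|\nabla u(x)|\le C\ls^{1/(p-1)}$. For $|x|>C\ls$ we have $\partial_ru(x)<0$, and Lemma~\ref{lem:geo}(iii) gives $|\nabla^Tu(x)|\le C\ls|x|^{1/(p-1)-1}$. Since $\ls\le1$, these bounds imply~\eqref{eq:grad}. The proof of Theorem~\ref{th:main} is complete.\qed

\section{Proof of Corollary~\ref{cor:main}}

In this section, constants depend on the data listed in the corollary. We have $\|u\|_{C^{1,\alpha}(\overline{B_1})}\le C$. So the conclusions hold trivially, with a large constant, if $\eps$ is bounded from below. It therefore suffices to verify the lower bound in~\eqref{eq:H} for small $\eps$.

We first consider $\kappa$. Let $\kappa_0$ be optimal in the definition of $\eps$. Suppose that $\eps\le\rho$ and that $\kappa_0\le\rho$ on $\partial B_\rho$. Then $\kappa\le C\chi_{B_\rho}+2\rho$, and comparison with the radial solution gives $\|u\|_{L^\infty}\le C\rho^{1/(p-1)}$. This is impossible if $\rho$ is a sufficiently small constant. For this $\rho$ and for $\eps\le\rho/2$, we thus have $\kappa\ge\rho/2$ a.e.\ in $B_\rho$.

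It remains to bound $f(u)$ from below near the origin. By the gradient bound, $u\ge1/(2C_0)$ on some ball of radius $c$ contained in $B_{1-c}$. The weak Harnack inequality for $p$-superharmonic functions~\cite{trud}, applied along a chain of balls, gives $u\ge t_0>0$ in $B_{1/2}$. This settles case (a).

In case (b), suppose that there is no uniform lower bound. Then there are solutions $u_k$, with uniformly bounded data, such that $\eps_k\to0$ and $\inf_{B_{1/k}}f_k(u_k)\to0$. Up to a subsequence, $u_k\to u\not\equiv0$ in $C^1(\overline{B_1})$ and $f_k\to f$ uniformly on $[0,C_0]$. Here $f$ is Lipschitz and $f(u(0))=0$. By Lemma~\ref{lem:limit} and Proposition~\ref{prop:ball}, $w\coloneqq u(0)-u$ is radial and non-decreasing. Since $0\le-\Delta_pu\le Cf(u)\le Cw$, formula~\eqref{eq:radial} gives $w'\le Cw^{1/(p-1)}\le Cw$, where we used $p\le2$. As $w(0)=0$, we get $w\equiv0$, a contradiction.\qed

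\section{Optimality}\label{sec:sharp}

Let $U$ be a positive radial solution of $-\Delta_pU=f(U)$ in $B_1$, vanishing on $\partial B_1$ and smooth for $0<r<1$. Assume that $g_0\coloneqq f(U)$ is continuous and positive on $[0,1)$. Let $b\in C^\infty([0,1])$ be constant near $0$ and zero near $1$. For small $h>0$, define $u_h$ by shifting the level spheres of $U$:
\[
u_h\big(hb(r)e_n+r\theta\big)=U(r).
\]
Then $u_h$ solves~\eqref{eq:P} with $\kappa_h\coloneqq-\Delta_pu_h/f(u_h)$. Near its maximum point and near $\partial B_1$, the function $u_h$ is a translate of $U$, so $\kappa_h=1$ there. Elsewhere everything is smooth in $h$, and~\eqref{eq:hod} holds with $z=0$ and $R=r+hb(r)\theta_n+O(h^2)$. By Lemma~\ref{lem:hod},
\begin{equation}\label{eq:kh}
\kappa_h=1-h\,\frac{(p-1)(Ab')'}{g_0|U'|r^{n-1}}\,\theta_n+O(h^2).
\end{equation}
Moreover, for fixed $r\in(0,1)$,
\begin{equation}\label{eq:uh}
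u_h(re_n)-u_h(-re_n)=2h\,b(r)|U'(r)|+O(h^2).
\end{equation}

\subsection{The exponents}
Take $b(0)=1$, and let $U$ be, for instance, the first Dirichlet eigenfunction of the $p$-Laplacian. Then~\eqref{eq:H} holds with a fixed $\Lambda$, and $\|\kappa_h-1\|_{C^1}\le Ch$. For $p\ge2$, the hypotheses of Theorem~\ref{th:old} hold as well.

The maximum point of $u_h$ is $he_n$, so the inequality in~\eqref{eq:planes} fails for $e=e_n$ and $0<\lambda<h$. By~\eqref{eq:uh}, the oscillation of $u_h$ on a fixed small sphere is at least $ch$, and hence $\sup|\nabla^Tu_h|\ge ch$. Finally, $u_h=U(|x-he_n|)$ near the origin, and $|U'(r)|$ is comparable to $r^{1/(p-1)}$. So $\partial_ru_h(he_n/2)$ and $|\nabla^Tu_h(he_1)|$ are at least $ch^{1/(p-1)}$. Thus no power of $\eps$ in~\eqref{eq:planes}--\eqref{eq:grad} can be increased.

\subsection{The condition \texorpdfstring{$q>n$}{q>n}}
Let $f\equiv1$ and $x_0=e_1/2$. There are functions $\phi\in C^\infty_c(B_{1/4}(x_0))$ with $\partial_2\phi(x_0)=1$ and arbitrarily small $W^{2,n}$ norm. For $u=U+h\phi$ and $\kappa=-\Delta_pu$, we have $\|\kappa-1\|_{L^n}\le Ch\|\phi\|_{W^{2,n}}+O(h^2)$, whereas $|\nabla^Tu(x_0)|\ge h$. By the proof of Lemma~\ref{lem:geo}(iii), \eqref{eq:planes} would imply $|\nabla^Tu(x_0)|\le C\eps$. Hence~\eqref{eq:planes} fails for $q\le n$.

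\subsection{The lower bound in \texorpdfstring{\eqref{eq:H}}{the hypotheses}}
Let $\ell\in(0,1/32)$. Choose a smooth $g_0$ with $\ell^n\le g_0\le1$, equal to $1$ on $[0,\ell]\cup[1/2,1]$ and to $\ell^n$ on $[2\ell,1/4]$. Let $U$ be the radial solution with right-hand side $g_0$, and define $f$ by $f(U)=g_0$. Then $0<f\le1$ and $c\le\max U\le C$. Here and below, $c$ and $C$ do not depend on $\ell$.

Let $0\le\chi\le1$ be smooth, supported in $[\ell/2,7/8]$ and equal to $1$ on $[\ell,3/4]$, with $|\chi'(r)|\le C/r$. Set
\[
b(r)\coloneqq\ell^{N-1}\int_r^1\frac{\chi}{A}.
\]
Then $(Ab')'=-\ell^{N-1}\chi'$. On the support of $\chi'$ we have $g_0=1$ and $|U'|r^{n-1}\ge cr^{N-2}$. So~\eqref{eq:kh} gives $\osc\kappa_h\le Ch+O(h^2)$. On $[1/8,1/4]$, formula~\eqref{eq:radial} gives $A\le C\ell^{np'}$. Hence $b(0)\ge b(\ell)\ge c\,\ell^{-(n-1)/(p-1)}$, and~\eqref{eq:uh} yields
\[
\liminf_{h\downarrow0}\frac{\osc_{\partial B_\ell}u_h}{\osc\kappa_h}\ge c\,\ell^{-\frac{n-2}{p-1}}.
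\]
Suppose now that the lower bound in~\eqref{eq:H} is replaced by $\|u\|_{L^\infty}\ge1/\Lambda$. Letting $\ell\to0$, we see that~\eqref{eq:osc} fails for every $n\ge3$ and $p>1$. Since $u_h$ attains its maximum at $hb(0)e_n$, \eqref{eq:planes} fails for every $n\ge2$.

\end{document}
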